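\documentclass{article}
\usepackage[totalwidth=420pt, totalheight=620pt]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\w}{\mathbf{w}}
\newcommand{\HF}{\widetilde{HF}}

\begin{document}

\title{Nice moves connect all nice Heegaard diagrams.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pointed Heegaard diagram is nice \cite{SW} if each region without a basepoint is a bigon or a rectangle. The hat version of Heegaard Floer homology can be computed from such a diagram by counting polygons. In \cite{OSS} a set of nice moves is introduced, and these moves are shown to connect certain multi-pointed diagrams built from pair-of-pants decompositions. The case of a single basepoint is left there as a problem. We prove that any two nice diagrams of a closed oriented 3-manifold with the same number of basepoints are connected by nice moves that neither create nor remove basepoints. The same holds for balanced sutured manifolds. This gives a proof without holomorphic curves that the homology of the Sarkar--Wang complex is a 3-manifold invariant, over $\mathbb{Z}/2$ and over $\mathbb{Z}$. (Math. Subject Classification: 57K30, 57K31, 57R58)
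\end{abstract}

\section{Introduction.}

All surfaces and 3-manifolds are smooth and oriented, and $Y$ always denotes a closed connected 3-manifold.

A \textit{$k$-pointed Heegaard diagram} of $Y$ consists of a Heegaard surface $\Sigma$, two families $\alpha,\beta$ of disjoint curves in $\Sigma$, and a set $\w$ of $k$ \textit{basepoints}. Each family bounds disks that cut one of the two handlebodies into $k$ balls, and there is exactly one basepoint in each component of $\Sigma-\alpha$ and in each component of $\Sigma-\beta$. The components of $\Sigma-(\alpha\cup\beta)$ are the \textit{regions}. The diagram is \textit{nice} if every region without a basepoint is a bigon or a rectangle.

Sarkar and Wang \cite{SW} proved that every $Y$ has a nice diagram with one basepoint, and that in a nice diagram the differential of the complex $\widehat{CF}$ of \cite{OS} counts empty embedded bigons and rectangles. A nice diagram $D$ therefore has a homology group $\HF(D)$ with an elementary definition. Their proof that this group is an invariant of $Y$ goes through holomorphic disks, and they ask for one that does not.

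Such a proof calls for a Reidemeister--Singer theorem inside the class of nice diagrams, since the ordinary Heegaard moves destroy niceness. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} introduced the \textit{nice moves}: nice isotopies, nice handle slides, and two kinds of nice stabilization. Type $g$ raises the genus, and type $b$ adds a basepoint. They determined combinatorially the effect of each move on $\HF(D)$. They also constructed from pair-of-pants decompositions a special class of multi-pointed nice diagrams, called \textit{convenient}, and proved the following.

\begin{theorem}[{\cite[Section 5]{OSS}}]\label{ThmOSS}
If $Y$ has no $S^1\times S^2$ summand, then any two convenient diagrams of $Y$ are related by a sequence of nice moves.
\end{theorem}

This theorem does not cover general nice diagrams, in particular those produced by the algorithm of \cite{SW}, and its sequences of moves change the number of basepoints. In the introduction of \cite{OSS} the authors pose the problem of proving invariance topologically for nice diagrams with a single basepoint. They report that an approach had been announced by Wang; we know of no written account of it. Combinatorial proofs of invariance are also known for grid diagrams of links \cite{MOST} and for a complex built from bordered Floer homology \cite{Zhan}. Neither of them deals with general nice diagrams.

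We solve the problem by proving that the nice moves are complete, and that the basepoints can be left alone.

\begin{theorem}\label{MAIN}
Let $D$ and $D'$ be nice $k$-pointed Heegaard diagrams of $Y$, with $k\geq1$. Then there is a finite sequence $D=D_0,D_1,\ldots,D_n=D'$ of nice $k$-pointed diagrams of $Y$ in which consecutive terms differ by a diffeomorphism, a nice isotopy, a nice handle slide or a nice stabilization of type $g$, in one direction or the other.
\end{theorem}

If type $b$ is allowed as well, any two nice diagrams of $Y$ are connected, with no hypothesis on $Y$. The invariance of $\HF(D)$ for all nice diagrams follows (Corollary \ref{CORhomology}).

The proof takes place in a larger class of diagrams, where an extra basepoint may come with an $\alpha$-curve only, or with a $\beta$-curve only. In this class a region with too many sides can be cut into rectangles by one star-shaped curve, and all the ways of doing so can be compared. Afterwards each extra basepoint is traded for a handle. Some of the ingredients are not new. Pushing a finger along a chain of rectangles is the basic operation of \cite{SW}, stabilizations that preserve niceness are used in \cite{LMW}, and extra curves and basepoints are used to gain room in \cite{OSS}.

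Section \ref{Sprelim} fixes the terminology and recalls the nice moves. In sections \ref{Smoves} and \ref{Stubes} we show that several other operations can be carried out by nice moves. The argument then rests on three Key Lemmas. Key Lemma 1, in section \ref{Sremove}, says that one extra basepoint can be removed in an essentially unique way. Key Lemma 2, in section \ref{Smarked}, extends this to any number of them. Key Lemma 3, in section \ref{Sflowers}, says that an arbitrary diagram can be made nice in an essentially unique way. Theorem \ref{MAIN} is proved in section \ref{Sproof} and applied to Floer homology in section \ref{Shomology}. Section \ref{Smisc} treats sutured manifolds and mentions two questions.

\section{Preliminaries.}\label{Sprelim}

From now on a \textit{diagram} is a quadruple $D=(\Sigma,\alpha,\beta,\w)$. Here $\Sigma$ is a closed connected surface, $\alpha$ and $\beta$ are finite families of disjoint simple closed curves, transverse to each other, and $\w$ is a finite set of points off the curves. We require only that each component of $\Sigma-\alpha$ and of $\Sigma-\beta$ contain \textit{at least} one basepoint. The two families may have different sizes. Diagrams are taken up to orientation-preserving diffeomorphism. Every definition and statement about $\alpha$ has a twin about $\beta$, which we use without comment.

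The \textit{Heegaard moves} are isotopies and handle slides in $\Sigma-\w$, stabilizations and destabilizations. They do not change the pointed surface obtained by surgering $\Sigma$ along $\alpha$.

An \textit{edge} is a component of $(\alpha\cup\beta)-(\alpha\cap\beta)$. A curve is \textit{crossed} if it meets the other family. A region is \textit{pointed} if it contains a basepoint. The words \textit{bigon} and \textit{rectangle} are reserved for unpointed disks with two and four corners. These regions are \textit{good}, and all other unpointed regions are \textit{bad}. So $D$ is nice if it has no bad region.

The \textit{Euler measure} of a region $R$ with $n$ corners is $e(R)=\chi(R)-n/4$. It is additive when $R$ is cut by further curves. Bigons have measure $1/2$ and rectangles have measure $0$. An unpointed region with $e(R)\geq0$ and at least one corner is good.

Let $D$ be nice. An \textit{$\alpha$-strip} is the sequence of regions traced by an arc that is disjoint from $\alpha$, crosses each rectangle from one $\beta$-edge to the opposite one, and is continued in both directions until it enters a region that is not a rectangle. A strip cannot close up or have bigons at both ends, for it would be a component of $\Sigma-\alpha$ without basepoints. So either it joins two pointed regions, which may coincide and may have no rectangle between them, or it joins a pointed region to a bigon. In the second case it is a \textit{dead end}.

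\begin{lemma}\label{Ldead}
Let $A$ be a planar surface bounded by $\alpha$-curves, in which all regions are good except one, $V$. Let $g$ be a $\beta$-edge of $V$ with both ends on the same boundary circle of $A$. Then the $\alpha$-strip that leaves $V$ through $g$ is a dead end.
\end{lemma}

\begin{proof}
Otherwise the strip returns to $V$, and its core closes up inside $V$ to a simple closed curve. This curve separates $A$, so it separates the two ends of $g$. But they lie on one boundary circle.
\end{proof}

Let $\gamma$ be an embedded arc that starts on an $\alpha$-edge, is otherwise disjoint from $\alpha\cup\w$, crosses $\beta$ transversely at least once, and ends inside a region. The \textit{finger move} along $\gamma$ replaces a short arc of the $\alpha$-curve by the boundary of a thin neighbourhood of $\gamma$. Let $\gamma_0$ be the part of $\gamma$ before its first crossing. The \textit{front region} is the one containing $\gamma_0$, and the \textit{back region} is the one on the other side of the starting point.

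After the move, the inside of the finger consists of an extension of the back region, some rectangles, and a bigon called the \textit{tip}. The two regions of the new diagram that lie beside the finger along $\gamma_0$ are its \textit{flanks}; they may coincide. The inverse operation is \textit{retracting} the finger. Any dead end, and any final portion of one, is the inside of a finger.

The nice moves of \cite[Section 3]{OSS} are the following operations on a nice diagram. Each of them produces a nice diagram.

\begin{enumerate}
\item A \textit{nice isotopy} is a finger move with three properties. The back region and the region containing the end of $\gamma$ are bigons or pointed, and are pointed if they coincide. Each piece into which $\gamma$ cuts a region is good or pointed. The piece containing the end of $\gamma$ is a bigon or pointed.

\item A \textit{nice handle slide} is a slide of one $\alpha$-curve over another along an arc $\delta$ contained in a single rectangle, such that the region behind the starting point of $\delta$ is pointed. Again we call this the back region.

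\item A \textit{nice stabilization of type $g$} is the connected sum, inside a pointed region, with the standard genus one diagram of $S^3$.

\item A \textit{nice stabilization of type $b$} adds, inside a pointed region, a small $\alpha$-circle and a small $\beta$-circle meeting twice, with a new basepoint inside both.
\end{enumerate}

Type $b$ will not be used before section \ref{Shomology}, and \textit{nice stabilization} will mean type $g$.

\section{Fingers and slides.}\label{Smoves}

We need only those nice isotopies that can be recognized from their flanks.

\begin{definition}\label{Dsimple}
A finger move from $D$ to $D'$ is a \textit{simple isotopy} if $D'$ is nice and one of the following holds:
\begin{enumerate}
\item[(F1)] a flank is pointed;
\item[(F2)] a flank is a bigon, and the moving curve is crossed in $D$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lfinger}
In a simple isotopy $D$ is also nice, and the move is a nice isotopy.
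\end{lemma}

\begin{proof}
Let $R$ be an unpointed region of $D$. Each piece of $R-\gamma$ gives a region of $D'$, which is good. Let $s\geq0$ be the sum of the measures of these regions. Counting corners gives
\[
e(R)=s-\tfrac12\varepsilon_{\mathrm{front}}+\tfrac12\varepsilon_{\mathrm{back}}+\tfrac12\varepsilon_{\mathrm{end}},
\]
where the three symbols equal $1$ if $R$ is the front region, is the back region, or contains the end of $\gamma$, respectively, and equal $0$ otherwise. If $R$ is the front region then the flanks are unpointed, so (F2) holds and $s\geq1/2$. Hence in all cases $e(R)\geq(\varepsilon_{\mathrm{back}}+\varepsilon_{\mathrm{end}})/2$.

Suppose that $R$ has no corners. Since $e(R)\geq 0$ and $R$ is not a component of $\Sigma-\alpha$ or of $\Sigma-\beta$, it is an annulus between an uncrossed $\alpha$-curve and an uncrossed $\beta$-curve. By (F2) it is not the front region. So $\gamma$ enters $R$ only through the $\beta$-curve, and the piece of $R$ along the $\alpha$-curve is not a disk. This contradicts the niceness of $D'$. Therefore $R$ is good, and $D$ is nice.

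The inequality shows that $R$ is a bigon if it is the back region or contains the end of $\gamma$, and that it cannot do both. Finally, a piece of a region has the shape of the corresponding region of $D'$, with two corners fewer if it receives the tip, and two fewer if it is extended into the finger. This gives the remaining conditions.
\end{proof}

For nice diagrams we write $D\sim D'$ if they are related by simple isotopies, nice handle slides, nice stabilizations and their inverses. By Lemma \ref{Lfinger}, a finger with a pointed flank can always be retracted within the class of a nice diagram. So can a finger with a bigon flank, if its curve remains crossed.

Next we allow slides across pointed regions.

\begin{lemma}\label{Lslide}
Let $D$ be nice. Let $\delta$ be an arc in a pointed region $R$, going from a curve $\alpha_1$ to a different curve $\alpha_2$, with pointed back region $B$. Suppose that each piece of $R-\delta$ is pointed, or is a disk bounded by $\delta$, two segments of $\alpha$ and one $\beta$-edge. Then sliding $\alpha_1$ over $\alpha_2$ along $\delta$ gives a nice diagram $D'\sim D$.
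\end{lemma}

\begin{proof}
Stabilize in $B$, and let $\beta_0$ be the new $\beta$-curve. Push a finger of $\beta_0$ across $\alpha_1$, along $\delta$, across $\alpha_2$, and then along the $\beta$-strip that begins there, until it enters a pointed region or a bigon. An unpointed piece of $R-\delta$ becomes a rectangle. The finger does not come back to this piece, since it could do so only from $B$, or through the edge where the strip began. The flanks lie in $B$, so this is a simple isotopy.

Now $\delta$ lies in a rectangle inside the finger, and the back region is pointed. Perform the nice handle slide along $\delta$. Each side of the band of the slide forms a bigon with the adjacent strand of $\beta_0$. This bigon is the tip of a finger of the new $\alpha$-curve, one of whose flanks lies in $B$ and is pointed. Retract both fingers. The finger of $\beta_0$ now passes through the interior of the band. Retract it and destabilize. The result is $D'$.
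\end{proof}

\section{Tubes.}\label{Stubes}

A \textit{$\beta$-arc} is an embedded arc $b$ that is disjoint from $\beta$, is transverse to $\alpha$, and has no basepoint in its interior. The components of $\Sigma-(\alpha\cup\beta\cup b)$ are the \textit{pieces along} $b$. In counting their corners, $b$ is treated as part of $\beta$. The first and last segments of $b$ are \textit{slits}, which do not disconnect the regions containing them. The arc is \textit{clean} if all the pieces along it are good or pointed, and both its ends lie in pointed pieces.

To \textit{add a tube along} $b$, remove small disks around the ends of $b$, join the two resulting circles by an annulus, and close up $b$ across the annulus to a new $\beta$-curve. The two circles are the \textit{feet} of the tube. A \textit{belt} is a small $\alpha$-curve around one foot, meeting the new $\beta$-curve once.

To \textit{double} a curve is to replace it by two close parallel copies.

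\begin{lemma}\label{Ltube}
Let $D$ be nice, and let $b$ be a $\beta$-arc from $q$ to $p$. Each of the following operations gives a nice diagram equivalent to $D$ under $\sim$.
\begin{enumerate}
\item[(a)] If $b$ is clean: add a tube along $b$ and a belt around $p$.
\item[(b)] If $b$ starts in a pointed region, runs along a $\beta$-strip and stops at a point $p$ of an $\alpha$-curve: double this curve, with $p$ between the copies, and add a tube along $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), if $b$ misses $\alpha$ the operation is a nice stabilization. Otherwise stabilize twice next to $q$. Push a finger from each of the two new $\beta$-curves, one along each side of $b$, ending next to $p$. Since $b$ is clean, these are simple isotopies, both in $D$ and in the diagram with the tube and the belt. Afterwards $b$ runs along the $\beta$-strip between the two fingers. So we may assume in (a) also that $b$ runs along a single strip.

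Let $p_1,\ldots,p_m$ be the points of $b\cap\alpha$ in order from $q$; in case (b) we have $p_m=p$. Let $R_0$ be the region of $q$, and let $R_i$ be the region that $b$ enters at $p_i$. The regions $R_1,\ldots,R_{m-1}$ are rectangles. The region $R_m$ is used only in case (a), where it is pointed. We move one foot of the tube along $b$, through two kinds of diagrams.

The diagram $E_i$ is obtained by doubling the curve through $p_i$ and adding a tube along the part of $b$ from $q$ to $p_i$.

The diagram $F_i$ is obtained by adding a tube along the part of $b$ from $q$ to a point of $R_i$, and an $\alpha$-curve $c$ around the foot at that point. For $i=0$ or $i=m$, the curve $c$ is a belt. For $0<i<m$, it bounds a thin neighbourhood of an arc through the foot that runs along the whole $\alpha$-strip of $R_i$, into both end regions.

In all these diagrams the region at the moving foot is pointed, because the tube joins it to $R_0$. They are all nice, and $F_0$ is a nice stabilization of $D$. The diagrams in (a) and (b) are $F_m$ and $E_m$. So it suffices to prove the following two claims.

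\textsl{$F_i\sim E_{i+1}$ for $0\leq i<m$.} Slide $c$ over the curve through $p_{i+1}$, along the rest of $b$ in $R_i$. If $i=0$, this arc joins two different boundary circles of a pointed region. Lemma \ref{Lslide} applies and gives $E_1$. If $i>0$, the arc lies in a rectangle and the slide is nice. The result is $E_{i+1}$ with two fingers on one of the copies, running along the two halves of the $\alpha$-strip. The band cuts the rectangle into two bigons, and each of them is a flank of one finger. Retract both fingers.

\textsl{$F_i\sim E_i$ for $0<i\leq m$.} Slide $c$ over the curve through $p_i$, along an arc close and parallel to $b$. For $i<m$ this arc lies in a rectangle, and for $i=m$ Lemma \ref{Lslide} applies. One side of the band forms a bigon with $b$. It is the tip of a finger having the region of the foot as a flank, and we retract this finger. If $i=m$ we have reached $E_m$. If $i<m$ we have reached $E_i$ with two fingers, each with a bigon flank, and we retract them as before.
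\end{proof}

\section{Removing a basepoint.}\label{Sremove}

A basepoint $x$ is \textit{$\alpha$-removable} if the component $A$ of $\Sigma-\alpha$ containing $x$ is planar and has no other basepoint, while the component of $\Sigma-\beta$ containing $x$ has another basepoint. Heegaard moves preserve this property.

Let $x$ be $\alpha$-removable in a nice diagram $D$. A \textit{lead} for $x$ is a clean $\beta$-arc that starts at $x$ and ends in a piece containing a different basepoint. Given a lead $b$, let $D[b]$ be obtained by adding a tube along $b$ and deleting $x$ from $\w$. The tube joins the piece of $x$ to a pointed piece, so $D[b]$ is a nice diagram.

A lead is \textit{straight} if it runs along a single $\beta$-strip. Straight leads exist. Indeed, in a component of $\Sigma-\beta$ the pointed regions are the vertices of a connected graph, whose edges are the $\beta$-strips that are not dead ends, and the region of $x$ is not the only vertex.

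\begin{lemma}[Key Lemma 1]\label{KL1}
The class of $D[b]$ under $\sim$ does not depend on the lead $b$, and it depends only on the class of $D$.
\end{lemma}

\begin{proof}
\textsl{Step 1: compatible leads.} Call two leads $b,b'$ \textit{compatible} if the following holds after the start of $b'$ is moved to a point $x'$ close to $x$. The arcs are disjoint, all the pieces along $b\cup b'$ are good or pointed, $x$ and $x'$ lie in the same piece, and the other two ends lie in pieces containing basepoints different from $x$. We show that in this case $D[b]\sim D[b']$.

Add tubes along both leads and delete $x$ from $\w$. For a curve $c\subset A$ that separates the feet at $x$ and $x'$, let $G(c)$ be the diagram obtained by adding $c$ to $\alpha$. If $c$ is the belt around $x'$, then $G(c)\sim D[b]$, by Lemma \ref{Ltube}(a) applied to $D[b]$ and $b'$. In the same way, $G(c)\sim D[b']$ if $c$ is the belt around $x$. We will move the first belt to the second.

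We look only at $A$ and regard the two feet as points. The region $V$ of $x$ and the region $V'$ of $x'$ are pointed, through the tubes, and no other region in $A$ is. The boundary of $V$ includes the slit of $b$ at $x$. Let $A_c$ be the component of $A-c$ containing $x$. Suppose that $G(c)$ is nice and that $c$ has an edge $u$ with $V$ on one side and $V'$ on the other. This is true for the belt around $x'$. There are three cases.

\begin{enumerate}
\item[(i)] At one end of $u$, the boundary of $V$ continues with a $\beta$-edge $g$ other than the slit, and then with an edge of an $\alpha$-curve other than $c$. Slide $c$ over this curve along an arc parallel to $g$. The back region is $V'$, and Lemma \ref{Lslide} applies.

\item[(ii)] There is such an edge $g$, but the edge after it lies on $c$. By Lemma \ref{Ldead}, the strip that leaves $V$ through $g$ is a dead end. It is the inside of a finger of $c$ having $V'$ as a flank. Retract this finger.

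\item[(iii)] There is no such edge $g$. Then $u$ is the whole of $c$, and $c$ meets $\beta$ at most at the end of the slit. Any other boundary circle of $V$ contains an $\alpha$-edge, because an uncrossed $\beta$-curve in $A_c$ would separate $A_c$ and have a pointed region on each side. If there is another boundary circle, join $u$ to one of its $\alpha$-edges by an arc in $V$, and slide $c$ along this arc. The arc does not separate $V$, so Lemma \ref{Lslide} applies. If there is none, then $A_c=V$ is a disk, $c$ is the belt around $x$, and we stop.
\end{enumerate}

After each operation $G(c)$ is nice, and $c$ again has an edge between $V$ and $V'$. A slide lowers the number of boundary circles of $A_c$. A retraction keeps this number and lowers the number of crossings of $c$. Hence the process stops, and $D[b]\sim D[b']$.

\medskip
\textsl{Step 2: arbitrary leads.} Let $b$ be a lead. Suppose that some segment of $b$ between two consecutive crossings lies in a pointed region of $D$. Since that region is connected, one such segment $s$ borders a pointed piece $P$. If $P$ contains a basepoint other than $x$, let $b'$ run parallel to $b$, on the side of $P$, from $x$ until it enters $P$ beside $s$. Otherwise $x\in P$, and we let $b'$ go from $x$ through $P$ to the end of $s$, and then run parallel to the rest of $b$.

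Apart from its slits, $b'$ only cuts thin rectangles off the pieces along $b$. So the pieces along $b\cup b'$ are good or pointed. An unpointed piece along $b'$ alone is a union of good pieces, so it has nonnegative measure. It is a region of $D$ or has a corner on $b'$, so it is good. Thus $b'$ is a lead compatible with $b$, and it has fewer crossings.

Repeating this, we reach a lead that meets only good regions between its two slits. It crosses each rectangle from one $\alpha$-edge to the opposite one, since otherwise it would leave a piece of negative measure. If it entered a bigon, it would return along its strip and end in the region of $x$, which has no other basepoint. So this lead is straight.

Finally, for a straight lead $b$, the diagram $D[b]$ depends up to diffeomorphism only on the strip, because a foot can be moved freely in its region. So any two straight leads can be taken disjoint, and then they are compatible. This proves that the class of $D[b]$ does not depend on $b$.

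\medskip
\textsl{Step 3: moves.} Let $D'$ be obtained from $D$ by one move. It suffices to find a lead $b$ for both diagrams such that $D[b]\sim D'[b]$. For a nice stabilization this is clear.

For a simple isotopy along $\gamma$, take $b$ straight in $D'$. It enters no bigon. If the finger belongs to a $\beta$-curve, its inside is a dead end, so $b$ can be taken disjoint from it. If the finger belongs to an $\alpha$-curve, slide the crossings of $b$ along their edges until $b$ misses the extension of the back region. Then $b$ meets the finger only by crossing $\gamma$ transversely, away from $\gamma_0$. In both cases $D'[b]$ is obtained from $D[b]$ by the finger move along $\gamma$. A pointed flank is still pointed, and a bigon flank is unchanged. By Lemma \ref{Lfinger}, $D[b]$ is nice. So $b$ is a lead in $D$, and $D[b]\sim D'[b]$.

For a nice slide of $\alpha$-curves, take $b$ straight in $D$. If it crosses the rectangle of the slide, put $\delta$ to one side of it. The slide is then nice in $D[b]$, and it gives $D'[b]$.

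For a nice slide of $\beta_1$ over $\beta_2$, take $b$ straight in $D'$. The rectangle of the slide has become two bigons, which $b$ does not enter. The rectangles between $\beta_2$ and its parallel copy form a strip with both ends in the same region, so $b$ does not enter them either. We may choose its slits away from the band. Then $b$ is a straight lead in $D$ that misses the rectangle of the slide. The slide is nice in $D[b]$, and it gives $D'[b]$.
\end{proof}

\section{Marked diagrams.}\label{Smarked}

\begin{definition}
A \textit{marked diagram} is a diagram with a partition $\w=\w_0\sqcup X\sqcup O$ such that:
\begin{enumerate}
\item for $x\in X$, the component of $\Sigma-\alpha$ containing $x$ is planar and has no other basepoint, and the component of $\Sigma-\beta$ containing $x$ meets $\w_0$;
\item the same holds for the points of $O$, with $\alpha$ and $\beta$ interchanged.
\end{enumerate}
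\end{definition}

An ordinary diagram is regarded as marked, with $X=O=\varnothing$. Heegaard moves take marked diagrams to marked diagrams. The points of $X$ are $\alpha$-removable and those of $O$ are $\beta$-removable.

If $N$ is nice and marked and $b$ is a lead for $x\in X$, then $N[b]$ is marked. Indeed, the tube joins the planar $\alpha$-component of $x$ to another $\alpha$-component, and if that one is planar then so is their union. The only $\beta$-component that changes stays connected and contains a point of $\w_0$.

\begin{lemma}[Key Lemma 2]\label{KL2}
To each nice marked diagram $N$ one can assign a $\sim$-class $[N]$ of ordinary nice diagrams with basepoint set $\w_0$, with the following properties.
\begin{enumerate}
\item If $X=O=\varnothing$, then $[N]$ is the class of $N$.
\item If $N\sim N'$, then $[N]=[N']$.
\item $[N]$ does not change when an $\alpha$-curve is doubled and a new point of $X$ is put between the copies, or when a $\beta$-curve is doubled and a new point of $O$ is put between the copies.
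\item $[N]$ does not change when a new point of $X$, surrounded by a small $\alpha$-circle, is added in a pointed region.
\end{enumerate}
In 3 and 4 it is assumed that the new diagram is marked.
\end{lemma}

\begin{proof}
By induction on the size of $X\cup O$, we define $[N]$ so that 1 and 2 hold and $[N]=[N[b]]$ for every lead $b$ of every point of $X\cup O$. For $x\in X\cup O$ put $[N]_x=[N[b]]$. By Key Lemma 1 and induction, this does not depend on the lead $b$ for $x$, and it depends only on the class of $N$. We must show that $[N]_x=[N]_y$. It suffices to find leads $b$ for $x$ and $b'$ for $y$ that can be used in either order, since then $[N]_x=[N[b][b']]=[N[b'][b]]=[N]_y$.

If $x\in X$ and $y\in O$, take straight leads with disjoint slits. Neither ends in the region of the other point. They meet only inside rectangles, each of which they cut into four rectangles. So they can be used in either order.

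If $x,y\in X$, consider the graphs of pointed regions and $\beta$-strips described in section \ref{Sremove}. Each of them that contains the region of $x$ or of $y$ also has a vertex containing a point of $\w_0$. So one of the two points, say $y$, has a straight lead $b'$ that does not end in the region of the other. Any straight lead $b$ for $x$ runs along a different strip, and we take it disjoint from $b'$. These leads can be used in either order: if $b$ ends in the region of $y$, that region is still pointed in $N[b']$. The case $x,y\in O$ is symmetric.

For 3, remove the new point by a straight lead. The result is obtained from $N$ by the operation of Lemma \ref{Ltube}(b). For 4, remove the new point by a lead that crosses only the small circle. The result is a nice stabilization of $N$.
\end{proof}

\section{Flowers.}\label{Sflowers}

A \textit{flower} in a marked diagram is an $\alpha$-curve bounding a disk that contains one point of $X$, no other basepoint and no other $\alpha$-curve. This disk contains no whole $\beta$-curve, since an innermost one would cut off a component of $\Sigma-\beta$ disjoint from $\w_0$ and from $O$. If the diagram is nice, Lemma \ref{Ldead} shows that the disk consists of one pointed region, the \textit{centre}, and some dead ends, the \textit{petals}.

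An ordinary diagram $H$ is \textit{cellular} if all its curves are crossed and all its unpointed regions are disks. A \textit{thickening} of $H$ is obtained by replacing each $\beta$-curve by one or more parallel copies, and putting one point of $O$ in each annulus between consecutive copies. These annuli are the \textit{layers}. Each region of $H$ survives outside the layers as a \textit{main region}.

\begin{definition}
A \textit{refinement} of a cellular diagram $H$ is a nice marked diagram obtained from a thickening of $H$ by adding flowers, together with their points of $X$.
\end{definition}

The points of $X$ necessarily lie in main regions. The next Lemma provides the flowers.

\begin{lemma}\label{Lexist}
Let $G$ be a marked diagram whose unpointed regions are disks. Suppose that each bad region lies in components of $\Sigma-\alpha$ and of $\Sigma-\beta$ that meet $\w_0$. Suppose also that each side of an $\alpha$-curve that borders a bad region borders a pointed region too. Then $G$ can be made nice by adding one flower for each bad region, with its centre in that region. Each petal follows an $\alpha$-curve and ends in the first pointed region that it meets.
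\end{lemma}

\begin{proof}
Put a point of $X$ in each bad region $R$. For each $\alpha$-edge of $R$, draw an arc from this point towards the edge. Continue it alongside the $\alpha$-curve, keeping the curve on the right, until it enters a pointed region. Arcs that follow the same side of the same curve move in the same direction, and none of them passes through a pointed region. So they are disjoint if each arriving arc is placed farther from the curve than those already running. The flower of $R$ bounds a thin neighbourhood of the arcs that start in $R$.

An arc that passes through a region only cuts thin rectangles off it. The arcs that start in $R$ divide what remains of $R$ into rectangles, one for each $\alpha$-edge. Pointed regions receive only tips.
\end{proof}

We single out one thickening $H^\sharp$. For each $\beta$-edge $g$ of $H$ and each side of $g$, add on that side a new outermost layer, with its point of $O$ alongside $g$. Do this in an order fixed once and for all. The region containing this point is the \textit{gate} of that side of $g$. An arc that leaves a main region through $g$ and goes straight on crosses a possibly empty chain of rectangles, the \textit{corridor}, and then enters the gate. Every side of every $\alpha$-curve borders a gate. By Lemma \ref{Lexist}, $H$ has a refinement in which each petal runs along one corridor.

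\begin{lemma}\label{Labsorb}
Let $\mathcal{F}$ be a set of flowers in a nice marked diagram $N$. Let $K$ be a pointed region of the diagram obtained by erasing these flowers and their points of $X$. By retracting fingers of these flowers and deleting some of the flowers, we can arrange, without changing $[N]$, that their disks meet $K$ only in tips of petals.
\end{lemma}

\begin{proof}
Let $V\subset K$ be a region of $N$ containing a basepoint of $K$. Suppose that $V$ borders a rectangle of a petal. The part of the petal from this rectangle on is a finger with flank $V$, and we retract it. Suppose that $V$ borders a centre. If the flower has petals, one of them has $V$ as a flank, and we retract it. If it has none, we delete it by part 4 of Key Lemma 2.

Each step removes crossings or a flower. When no step is possible, $V$ borders only tips of the flowers in $\mathcal F$. Since $K$ is connected, it is then the union of $V$ and these tips.
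\end{proof}

\begin{lemma}[Key Lemma 3]\label{KL3}
If $N$ and $N'$ are refinements of the same cellular diagram $H$, then $[N]=[N']$.
\end{lemma}

\begin{proof}
We bring $N$ to a normal form without changing $[N]$.

\medskip
\textsl{Step 1: the layers.} By part 3 of Key Lemma 2 we may add the layers of $H^\sharp$ outside those of $N$. We put their points of $O$ close to the $\alpha$-curves of $H$, outside the flowers. Apply Lemma \ref{Labsorb} to each new gate and to each pointed main region. A later application does not undo an earlier one.

Now every centre lies in an unpointed main region, and no petal goes beyond a gate. In particular no flower meets the old layers, and we remove them, again by part 3 of Key Lemma 2. We are left with a set of flowers in $H^\sharp$. Each of them lies in one unpointed main region $R$, its corridors and its gates. So the regions $R$ can be treated one at a time.

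A rectangle of a corridor has measure $0$, and the flowers cut it into good regions. These must all be rectangles, so the petals cross it straight. Hence each petal leaves $R$ at once, runs along one corridor and ends in the gate. Inside the disk $R$ there are only centres and the good regions between them.

\medskip
\textsl{Step 2: merging flowers.} Suppose that $R$ contains more than one centre. Since $R$ is connected, some rectangle in $R$ lies between two different flowers $c$ and $c'$. Slide $c$ over $c'$ across it. The back region is the centre of $c$, so the slide is nice. The new curve bounds a disk containing $c'$.

Apply Lemma \ref{Labsorb} with $\mathcal F=\{c'\}$, taking for $K$ the region of the point of $X$ that belonged to $c$. This region contains the centre of $c'$, so $c'$ is deleted in the process. The new curve is now a flower of the kind described in Step 1. Repeating this, we are left with at most one centre in $R$.

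\medskip
\textsl{Step 3: the petals.} Suppose that there is one centre in $R$. Every other region inside $R$ has exactly one edge on the flower. If it is a bigon, it lies between two petals that leave through the same $\beta$-edge. It is a flank of both, and we retract one of them. When no such bigon remains, each of these regions is a rectangle between the flower and one $\alpha$-edge of $R$. So there is exactly one petal through each $\beta$-edge of $R$. This determines the flower up to isotopy.

If $R$ is bad in $H$, the flower must be present. If $R$ is good and the flower is present, we remove it as follows. Slide it over an adjacent $\alpha$-curve, across one of these rectangles. The rectangle becomes two bigons, and each of the one or two petals has one of them as a flank. Retract the petals. What remains is a doubled $\alpha$-curve with a point of $X$ between the copies, and part 3 of Key Lemma 2 undoes the doubling.

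The resulting diagram is $H^\sharp$ with one standard flower in each bad region. It does not depend on $N$.
\end{proof}

For a cellular diagram $H$ we write $\kappa(H)$ for the common value of $[N]$ on its refinements. If $H$ is also nice, it is a refinement of itself, and $\kappa(H)$ is the class of $H$.

\section{Proof of Theorem \ref{MAIN}.}\label{Sproof}

We now show that $\kappa$ is invariant under all Heegaard moves. In this section diagrams denoted by $H$ are ordinary, and both their families of curves are nonempty.

A \textit{bigon move} is a finger move that crosses a single edge. Up to diffeomorphism it may be performed on the $\alpha$-curve or on the $\beta$-curve, as we prefer. A \textit{descendant} of $H$ is a diagram obtained from $H$ by a sequence of bigon moves. Every finger move is such a sequence. We say that $H$ is \textit{full} if all its regions are disks. A full diagram is cellular, and its descendants are full.

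\begin{lemma}\label{Ldesc}
\begin{enumerate}
\item[(a)] Every $H$ has a full descendant. If $H$ is cellular, one can be reached through cellular diagrams.
\item[(b)] Isotopic diagrams have a common descendant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that a region is not a disk and has edges of both families. Join an $\alpha$-edge to a $\beta$-edge by an arc that does not separate it, and make a bigon move along this arc. This raises the Euler characteristic of the region, creates a bigon, and does not change the topology of the other regions. In particular it preserves cellularity. Continue until no such region is left. Since $\Sigma$ is connected, some region has edges of both families. It is a disk, so the curves on its boundary are crossed, and all the regions along these curves have edges of both families too. By connectedness, all regions are disks.

(b) A generic isotopy is a sequence of bigon moves and their inverses. By the usual induction for confluence, it suffices to find a common descendant of $H_1$ and $H_2$ when $H_1$ is obtained from $H$ by one bigon move and $H_2$ is any descendant of $H$. Write $H_1=(\alpha,\beta')$, where $\beta'$ has one thin finger. Write $H_2=(\alpha',\beta)$, where $\alpha'$ is obtained by successive finger moves. Put the arcs of all these moves in general position. Then $(\alpha',\beta')$ is obtained by finger moves from $H_1$, and also from $H_2$.
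\end{proof}

\begin{lemma}\label{Lbigon}
If $H$ and $H'$ are cellular and differ by a bigon move, then $\kappa(H)=\kappa(H')$.
\end{lemma}

\begin{proof}
Let $H'$ be obtained by a finger of the curve $\alpha_1$. Draw the new curve $c$ disjoint from $\alpha_1$, as a parallel copy on the front side that carries the finger. Let $A$ be the annulus between $\alpha_1$ and $c$. Add $c$ to $H$, and put a point of $X$ in the region of $A$ at the base of the finger. The other regions of $A$ are good. The regions outside $A$ are homeomorphic to regions of $H'$, so the unpointed ones are disks.

Add layers so that every $\beta$-edge outside $A$ has a gate. Then add flowers by Lemma \ref{Lexist}. This gives a nice marked diagram $N$, in which no flower enters $A$.

Since $\alpha_1$ is crossed, some $\beta$-edge goes across $A$ from $\alpha_1$ to $c$. Consider the next edge beyond $c$ on the same $\beta$-curve, and a layer having its gate at that edge. This layer crosses $A$ in a rectangle, and the gate lies behind $c$. So there is a nice slide of $c$ over $\alpha_1$ across this rectangle. The new curve bounds a disk in $A$ containing the point of $X$. It is a flower, and the new diagram is a refinement of $H$. Hence $[N]=\kappa(H)$.

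Using instead the next edge beyond $\alpha_1$, we slide $\alpha_1$ over $c$ and obtain a refinement of $H'$. Hence $[N]=\kappa(H')$.
\end{proof}

By Lemmas \ref{Ldesc} and \ref{Lbigon}, isotopic cellular diagrams have the same $\kappa$: pass to full descendants, and then to a common descendant of these. So we may define $\kappa(H)$ for every $H$ as its value on any cellular diagram isotopic to $H$.

\begin{proposition}\label{Pinv}
The class $\kappa(H)$ is invariant under Heegaard moves.
\end{proposition}

\begin{proof}
It is invariant under isotopy by construction. For the other moves we may assume that $H$ is full.

\medskip
\textsl{Slides of $\alpha$-curves.} Let the slide be along an arc $\delta$ from $\alpha_1$ to $\alpha_2$. Choose an arc $\mu$ in $\Sigma-\alpha$, disjoint from $\delta$, that goes from a basepoint to the back of the starting point of $\delta$ and crosses $\beta$ at least once. Push all the strands of $\beta$ that cross $\mu\cup\delta$ along this arc and off its far end. These are nested finger moves, so the diagram remains full. Now $\delta$ lies in a rectangle $R$ inside the innermost finger, and the back region is pointed. The diagram $H'$ obtained by the slide is cellular.

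Take the refinement of $H$ given by $H^\sharp$ and Lemma \ref{Lexist}. No flower enters the main region $R$ or the back region. So the slide is a nice handle slide in this refinement, and its result is a refinement of $H'$. Thus $\kappa(H)=\kappa(H')$.

\medskip
\textsl{Slides of $\beta$-curves.} Here we use a refinement without layers. For each side of each $\alpha$-curve, choose an arc in $\Sigma-\alpha$ from a basepoint to that side, with these arcs disjoint except at the basepoints. Push $\beta$ off their far ends by finger moves. Then every side of every $\alpha$-curve borders a pointed region.

Choose $\mu$ and $\delta$ as before, with the roles of the families interchanged. The arcs just chosen miss $\beta$, so we can isotope $\mu\cup\delta$ off them too, over their far ends. Push $\alpha$ off $\mu\cup\delta$ inside a thin neighbourhood of it. The diagram is still full, and every side of every $\alpha$-curve still borders a pointed region. Moreover $\delta$ lies in a rectangle $R$ with pointed back region.

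Apply Lemma \ref{Lexist} to $H$ itself. Some petals may cross $R$, parallel to its $\alpha$-edges, and we put $\delta$ outside them. The slide is then nice in this refinement. Its result consists of the slid diagram $H'$ and the same flowers, so it is a refinement of $H'$. Thus $\kappa(H)=\kappa(H')$.

\medskip
\textsl{Stabilizations.} A stabilization next to a basepoint is a nice stabilization of any refinement, and its result is a refinement of the stabilized diagram. Any other stabilization differs from this one by isotopies and handle slides. Indeed, to carry the new handle across a curve, we slide that curve twice over the new curve of the same family.
\end{proof}

\begin{theorem}\label{Tgeneral}
If two nice diagrams $D$ and $D'$ are related by Heegaard moves, then $D\sim D'$.
\end{theorem}

\begin{proof}
Stabilize once next to a basepoint in every diagram of the sequence, so that both families are always nonempty. An uncrossed curve in a nice diagram has a pointed region on each side. We can make it crossed by stabilizing on one side and pushing the new curve of the other family across it, which is a simple isotopy. So we may assume that $D$ and $D'$ are cellular. Their classes are then $\kappa(D)$ and $\kappa(D')$, and these are equal by Proposition \ref{Pinv}.
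\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Removing a disk around each basepoint turns a $k$-pointed diagram of $Y$ into a balanced diagram of the sutured manifold $Y(k)$. This is $Y$ minus $k$ balls, with one suture on each boundary sphere. By \cite[Proposition 2.15]{Ju}, two balanced diagrams of the same balanced sutured manifold become diffeomorphic after a finite sequence of Heegaard moves. (For $k=1$ see also \cite[Proposition 7.1]{OS}.) Hence $D\sim D'$ by Theorem \ref{Tgeneral}.

By Lemma \ref{Lfinger}, the moves that generate $\sim$ are nice isotopies, nice handle slides and nice stabilizations of type $g$. They are Heegaard moves and they keep the set of basepoints. So all the intermediate diagrams are nice $k$-pointed diagrams of $Y$.
\end{proof}

\section{Floer homology.}\label{Shomology}

Let $D$ be a nice $k$-pointed diagram of $Y$, and let $\Lambda$ be $\mathbb{Z}/2$ or $\mathbb{Z}$. Let $\HF(D;\Lambda)$ be the homology of the complex that counts empty embedded bigons and rectangles missing the basepoints. Over $\mathbb{Z}$ they are counted with the sign assignments of \cite{OSSsigns}.

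The following is proved combinatorially in \cite[Section 7]{OSS} for $\mathbb{Z}/2$, and in \cite[Theorem 1.2 and Section 3]{OSSsigns} for $\mathbb{Z}$. Nice isotopies, nice handle slides and nice stabilizations of type $g$ do not change the isomorphism type of $\HF(D;\Lambda)$. A nice stabilization of type $b$ replaces this group by the sum of two copies of it.

\begin{corollary}\label{CORhomology}
Any two nice diagrams of $Y$ are related by nice moves. The isomorphism type of $\HF(D;\Lambda)$ is the same for all nice diagrams $D$ of $Y$ with one basepoint. If $D$ has $k$ basepoints, then $\HF(D;\Lambda)$ is the sum of $2^{k-1}$ copies of this group.
\end{corollary}

\begin{proof}
Equalize the numbers of basepoints by stabilizations of type $b$, and apply Theorem \ref{MAIN}.
\end{proof}

No holomorphic curves enter this proof. The invariant is obtained directly from any diagram of Sarkar and Wang, without passing to the stable groups of \cite{OSS} and without splitting off summands $S^1\times S^2$.

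\section{Miscellany.}\label{Smisc}

\subsection{Sutured manifolds and links.}

A balanced sutured diagram \cite{Ju} is nice if every region disjoint from the boundary is a bigon or a rectangle. If its surface is connected, capping each boundary circle with a pointed disk gives a diagram in the sense of section \ref{Sprelim}. So Theorem \ref{Tgeneral} and \cite[Proposition 2.15]{Ju} give the following.

\begin{corollary}
Any two nice diagrams of a connected balanced sutured manifold are related by nice isotopies, nice handle slides, nice stabilizations of type $g$ and their inverses.
\end{corollary}

In particular this applies to the nice diagrams of a knot or link in $Y$ that have two basepoints for each component.

\subsection{Two questions.}

Our sequences of moves use many stabilizations, even when the two diagrams lie on the same Heegaard surface. We do not know whether two nice diagrams related by isotopies and handle slides are always related by nice isotopies and nice handle slides alone.

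Corollary \ref{CORhomology} concerns only isomorphism types. A combinatorial proof of naturality along these lines would require a description of the loops of nice moves. Is there a finite list of types of loops that generates them all?

\end{document}
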